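\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp endpoint bounds for Hermite Bochner--Riesz means]{The sharp range of endpoint bounds for\\ Bochner--Riesz means for the Hermite operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
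\subjclass[2020]{Primary: 42B15; Secondary: 42B08, 42C10.}
\keywords{Bochner--Riesz means, Hermite operator, weak-type bounds, critical index, Kakeya estimates.}

\begin{abstract}
Let $H=-\Delta+|x|^2$ on $\RR^n$, $n\ge2$. We show that the Bochner--Riesz means for $H$ at the classical critical index are uniformly of weak type $(p,p)$ if and only if $1\le p\le(4n-2)/(2n+1)$. Chen, Li, Ward and Yan had obtained the range $1\le p\le 2n/(n+2)$. More generally, for every $n\ge 2$ and every $1\le p<2$ we find all orders for which the means are of weak or of strong type $(p,p)$. This answers a question of Lee and Ryu. The proof uses the recent solution of the Euclidean Bochner--Riesz conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The classical Bochner--Riesz means of order $\delta\ge0$ on $\RR^n$, $n\ge2$, are the Fourier multiplier operators with symbols $(1-|\xi|^2/R^2)_+^\delta$, $R>0$. Their behaviour on $L^p$ is governed by the critical index
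\begin{equation}\label{delta}
\delta(p)=n\Big|\frac1p-\frac12\Big|-\frac12 .
\end{equation}
By theorems of Herz and Fefferman, boundedness on $L^p$ with $p\ne2$ requires $\delta>\max\{\delta(p),0\}$. The converse statement is the Bochner--Riesz conjecture. It was proved in the plane by Carleson and Sj\"olin \cite{CS}. In all dimensions it now follows from OpenAI's proof of the local smoothing conjecture \cite{OAI}; see \cite{W} for an exposition.

When $p<2$ and $\delta=\delta(p)>0$, the natural substitute is an inequality of weak type. Such inequalities were proved by Christ \cite{C1,C2} and Tao \cite{T1} in the Stein--Tomas range $p\le2(n+1)/(n+3)$, and by Seeger \cite{Se} in the full planar range. Tao \cite{T2} reduced the general Euclidean case to the Bochner--Riesz conjecture. For abstract operators which satisfy an $L^2$ restriction estimate, see \cite{COSY}.

This paper is concerned with the Hermite operator $H=-\Delta+|x|^2$. If $P_k$ is the projection onto the eigenspace with eigenvalue $2k+n$, the Bochner--Riesz means for $H$ are
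\[
S_R^\delta(H)f=\sum_{k\ge0}\Big(1-\frac{2k+n}{R^2}\Big)_+^\delta P_kf .
\]
Thangavelu \cite{Th1} (for $p=1$) and Karadzhov \cite{Kar} showed that they are uniformly bounded on $L^p$ if $1\le p\le2n/(n+2)$ and $\delta>\delta(p)$. In the same range of $p$, Chen, Li, Ward and Yan \cite[Theorem 1.1]{CLWY} proved that $S_R^{\delta(p)}(H)$ is uniformly of weak type $(p,p)$. These arguments rest on an $L^p\to L^2$ bound for $P_k$ which fails for larger $p$, as Koch and Tataru \cite{KT} showed. Larger ranges were reached for spatially localized means with $\delta>\delta(p)$, by Thangavelu \cite{Th2} and by Lee and Ryu \cite{LR}.

Lee and Ryu also found a second obstruction to global bounds. Put
\begin{equation}\label{gamma}
\gamma(p)=\frac{n+1}3\Big|\frac1p-\frac12\Big|-\frac16 .
\end{equation}
According to \cite[Proposition 4.1]{LR} and duality, for $p\ne2$,
\begin{equation}\label{nec}
\sup_R\|S_R^\delta(H)\|_{p\to p}<\infty\quad\Longrightarrow\quad
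\delta>\max\{\delta(p),0\}\ \text{ and }\ \delta\ge\gamma(p).
\end{equation}
They asked whether boundedness holds up to this lower bound. For $p\le 2$, we have $\gamma(p)>\delta(p)$ exactly when $p>(4n-2)/(2n+1)$.

Our main result extends the theorem of Chen, Li, Ward and Yan to its optimal range.

\begin{theorem}\label{main}
Let $n\ge2$ and $1\le p\le 2n/(n+1)$. The inequality
\[
\|S_R^{\delta(p)}(H)f\|_{L^{p,\infty}(\RR^n)}\le C\|f\|_{L^p(\RR^n)}
\]
holds with $C$ independent of $f$ and $R$ if and only if $p\le\dfrac{4n-2}{2n+1}$.
\end{theorem}

In the plane the range grows from $p=1$ to $1\le p\le6/5$. For $n\ge3$ it extends beyond the Stein--Tomas exponent. Theorem~\ref{main} is a special case of the following characterization, which also shows that the conditions in \eqref{nec} are sufficient.

\begin{theorem}\label{full}
Let $n\ge2$ and $\delta\ge0$.
\begin{itemize}
\item[(i)] For $1\le p<2$, the operators $S_R^\delta(H)$ are of weak type $(p,p)$ uniformly in $R$ if and only if $\delta>0$ and $\delta\ge\max\{\delta(p),\gamma(p)\}$.
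\item[(ii)] For $1\le p\le\infty$, $p\ne2$, they are bounded on $L^p$ uniformly in $R$ if and only if $\delta>\max\{\delta(p),0\}$ and $\delta\ge\gamma(p)$.
\end{itemize}
\end{theorem}

The proof relies on two deep Euclidean results, stated as Theorems~\ref{euclid} and~\ref{ciw} below. The first collects standard consequences of \cite{OAI}. The second is a weighted inequality of Carbery, Iliopoulou and Wang \cite{CIW}. We take the necessary conditions from \cite{LR} and the weak type $(1,1)$ bound from \cite{CLWY}.

Let us describe the argument in terms of the dual exponent $q=p'$. We express the means through Mehler's formula, as in \cite{LR}, and decompose according to the distance to the sphere $|x|=R$, as in \cite{KT}. After rescaling, all the pieces belong to one family of oscillatory integral operators with a large parameter $N$. The Euclidean theorem does not transfer to them directly, because their rays are geodesics of a metric of nonconstant curvature; compare \cite{DGGZ}. However, we only need sharp bounds slightly below $q=(4n-2)/(2n-3)$.

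To get these, we compare with Euclidean space in two ways. On balls of radius $r\le N^{4/5}$, measured in wavelengths, the rays are straight up to the width of a wave packet, and we use the theory in $\RR^n$. On long distances, the rays lift to straight lines in space-time, and we use the theory in $\RR^{n+1}$. Together these give an estimate at $q=2n/(n-1)$ which loses only $r^{1/(8n)}$. A near--far decomposition due to Bourgain \cite{B} removes this loss for
\[
q>\frac{2n}{n-1}+\frac1{(n-1)^2},
\]
and this is enough in every dimension. Two sums then remain which do not converge geometrically. The sum over distances to the sphere is controlled by orthogonality in the angular momentum. The sum over short time scales leads to the weak-type bound through a Lorentz space argument of Heo, Nazarov and Seeger \cite{HNS}.

Section 2 contains the Euclidean tools, a square function inequality for perturbations of the Laplacian, and the rescaling. The rescaled operators are estimated in Section 3. We prove Theorems~\ref{main} and~\ref{full} in Section 4 and give two further consequences in Section 5.

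\section{Preliminaries}

We write $d=n-1$, $B_r=B(0,r)$, $D=-i\nabla$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The letter $M$ denotes an exponent which may be taken arbitrarily large. When a large parameter $r$ is present, $A\lessapprox B$ means that $A\le C_\eps r^\eps B$ for every $\eps>0$. We fix $\chi_0\in C_c^\infty(B_3)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B_2$. Put
\[
q_m=\frac{2m}{m-1},\qquad q_*=q_n+\frac1{d^2},\qquad q_c=\frac{4n-2}{2n-3}=q_n+\frac2{d(2d-1)} .
\]
Then $2<q_{n+1}<q_n<q_*<q_c$ and $\gamma(q_{n+1})=0$. For $q\ge2$, the difference $\delta(q)-\gamma(q)$ has the sign of $q-q_c$.

With $Q$ running over a grid of cubes of side $\ell$, let
\[
\|f\|_{q;\ell}=\Big(\sum_Q|Q|\Big(\frac1{|Q|}\int_Q|f|^2\Big)^{q/2}\Big)^{1/q},
\]
with the usual change for $q=\infty$. Moving the grid, or changing $\ell$ by a bounded factor, gives an equivalent norm. For $q\ge2$ and $\ell\le\ell'$,
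\begin{equation}\label{amalgam}
\|f\|_{q;\ell}\le\|f\|_q,\qquad \|f\|_{q;\ell}\lesssim(\ell'/\ell)^{n/2}\|f\|_{q;\ell'} .
\end{equation}

\subsection{Euclidean estimates}

\begin{theorem}\label{euclid}
Let $m\ge2$ and $r\ge1$.
\begin{itemize}
\item[(a)] The operator $(1+\Delta)_+^\delta$ is bounded on $L^q(\RR^m)$ for $\delta>0$ and $2\le q\le q_m$.
\item[(b)] For $f$ supported in a fixed ball of $\RR^{m-1}$,
\[
\Big\|\int e^{i(x'\cdot w+x_m|w|^2)}f(w)\,dw\Big\|_{L^{q_m}(B_r)}\lessapprox\|f\|_{q_m}.
\]
\item[(c)] Consider averages of $|f|$ over tubes in $\RR^m$ of length $1$ and radius $1/r$. Their supremum over the tubes with a given direction (the Kakeya maximal function) has $L^m(S^{m-1})$ norm $\lessapprox\|f\|_m$. Their supremum over the tubes through a given point (the Nikodym maximal function) has $L^m(\RR^m)$ norm $\lessapprox\|f\|_m$.
\end{itemize}
\end{theorem}

The local smoothing theorem \cite{OAI,W} implies (a), by \cite{So}. In turn (a) implies the restriction conjecture for the sphere \cite{T3}. Its scale-invariant form (see \cite{TVV,Ch}) passes to the paraboloid by rescaling, which gives (b). For the deduction of (c), see \cite{B,T3}. We use only $m=n$ and $m=n+1$.

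The next result is a consequence of the refined decoupling theorem of \cite{GIOW}.

\begin{theorem}[\cite{CIW}]\label{ciw}
For $g\in L^2(S^{n-1})$ and measurable $X\subset\RR^n$,
\[
\int_{X\cap B_r}|\widehat{g\,d\sigma}|^2\lessapprox\sup_T|X\cap T|^{2/(n+1)}\,\|g\|_2^2 ,
\]
where $T$ runs over the tubes of length $r$ and radius $\sqrt r$.
\end{theorem}

\subsection{A square function inequality}

We first derive a form of the reverse square function inequality for the sphere.

\begin{lemma}\label{flat}
Let $2\le q<q_n$, $1/2\le k^2\le2$ and $1\le\ell\le\sqrt r$. For Schwartz functions $F$,
\[
\|F\|_{q;\ell}\lessapprox\|F\|_{q;\sqrt r}+r\|(\Delta+k^2)F\|_{q;\ell}.
\]
\end{lemma}

\begin{proof}
We may assume that $k=1$ and that $r$ is large. Let $m=b(r(1+\Delta))$, where $b\in C_c^\infty(-1,1)$ equals $1$ near $0$. Let $2\le\tilde q\le q_n$. By Theorem~\ref{euclid}(a) and the usual subordination formula, a bump function of $\varrho(1+\Delta)$ with $1\le\varrho\le r$ has norm $\lessapprox1$ on $L^{\tilde q}$. This bound applies to $m$ and, after a dyadic decomposition, to $r^{-1}(1-m)(1+\Delta)^{-1}$. Both operators commute with translations, and $\|F\|_{\tilde q;\ell}$ is equivalent to the norm of $F(x+\ell y)$ in $L^{\tilde q}_x(L^2_y(B_1))$. By the Marcinkiewicz--Zygmund theorem, both have norm $\lessapprox1$ with respect to $\|\cdot\|_{\tilde q;\ell}$.

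Fix $\eta>0$ and put $K=r^\eta$. Group the $\ell$-cubes $Q$ into cubes $Q'$ of side comparable to $\sqrt r$. Let $X$ be the union of those $Q$ on which the average of $|F|^2$ exceeds $K$ times its average on $Q'\supset Q$. Then $|X\cap Q'|\le|Q'|/K$. Hence $|X\cap T|\lesssim K^{-1}r^{(n+1)/2}$ for the tubes of Theorem~\ref{ciw}.

Suppose that $\widehat G$ is supported where $||\xi|-1|\lesssim1/r$. Polar coordinates, Theorem~\ref{ciw} and the Cauchy--Schwarz inequality give $\|G\|_{L^2(X\cap B)}\lessapprox K^{-1/(n+1)}\|G\|_2$ for each ball $B$ of radius $r$. Apply this after multiplying by a Schwartz function adapted to $B$ with spectrum in $B_{1/r}$, and sum over $B$. It follows that $\|\one_Xm\|_{2\to2}\lessapprox K^{-1/(n+1)}$.

We interpolate with the bound for $\|\cdot\|_{q_n;\ell}$. Since $q<q_n$, the norm of $\one_Xm$ with respect to $\|\cdot\|_{q;\ell}$ is at most $1/2$ for large $r$. Therefore
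\begin{align*}
\|F\|_{q;\ell}&\le\|\one_{X^c}F\|_{q;\ell}+\|\one_XmF\|_{q;\ell}+\|(1-m)F\|_{q;\ell}\\
&\le CK^{1/2}\|F\|_{q;\sqrt r}+\tfrac12\|F\|_{q;\ell}+C_\eta r^{1+\eta}\|(\Delta+1)F\|_{q;\ell}.
\end{align*}
As $\eta$ is arbitrary, the lemma follows.
\end{proof}

The inequality survives perturbations which move a ray of length $r$ by $O(\sqrt r)$. We remove the potential one scale at a time, using a modifier of the kind familiar from scattering theory \cite{IK}.

\begin{lemma}\label{square}
Let $\cP=-\Delta-1+W$, where $W$ is real and $|\partial^\alpha W|\le C_\alpha r^{-1/2-|\alpha|}$ for all $\alpha$. Let $2\le q<q_n$ and $0<\eta<1/2$. For large $r$ and $u\in C_c^\infty(\RR^n)$,
\[
\|u\|_q\lesssim r^{n\eta}\|u\|_{q;\sqrt r}+r^{1-\eta/4}\|\cP u\|_q .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a real cutoff supported in $1/2\le|\xi|\le2$ and equal to $1$ near the unit sphere. The function $(1-\chi^2)(D)u$ is the convolution of $\cP u-Wu$ with a fixed integrable kernel. Thus
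\begin{equation}\label{elliptic}
\|(1-\chi^2)(D)u\|\lesssim\|\cP u\|_q+r^{-1/2}\|u\|
\end{equation}
for each of the norms $\|\cdot\|_q$ and $\|\cdot\|_{q;\ell}$. In particular $\|u\|_q\lesssim\|u\|_{q;1}+\|\cP u\|_q$.

Given $1\le\ell\le r^{1/2-\eta}$, put $t=\ell^{1/2}r^{3/4}$. Then $\ell^2/t\le r^{-3\eta/2}$ and $t\le r^{1-\eta/2}$. We claim that
\begin{equation}\label{onestep}
\|u\|_{q;\ell}\lessapprox\|u\|_{q;\sqrt t}+t\|\cP u\|_q .
\end{equation}
Starting at $\ell=1$ and applying \eqref{onestep} $O(1/\eta)$ times, we reach a scale between $r^{1/2-\eta}$ and $r^{1/2}$. The lemma then follows from \eqref{amalgam}.

To prove \eqref{onestep}, let $\mathcal S$ be the class of symbols with $|\partial_x^\alpha\partial_\xi^\beta a|\lesssim\ell^{|\beta|-|\alpha|}$. After scaling by $\ell$ this is $S^0_{0,0}$. For $a\in\mathcal S$, the Calder\'on--Vaillancourt theorem, applied to $\Op(a)=a(x,D)$ and to its commutators with $x$, gives
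\[
\|\one_Q\Op(a)\one_{Q'}\|_{2\to2}\lesssim\langle\operatorname{dist}(Q,Q')/\ell\rangle^{-M}
\]
for any two cubes of a grid. So $\Op(a)$ and its adjoint are bounded with respect to $\|\cdot\|_{q;\ell'}$ for all $\ell'\ge\ell$.

Choose real bump functions $\zeta_j$ adapted to boundedly overlapping balls $B(x_j,t)$, with $\sum\zeta_j^2=1$. Put $W_j=(W-W(x_j))\chi_0((x-x_j)/t)$ and
\[
\vartheta_j(x,\xi)=\frac12\int_0^\infty W_j(x-s\xi)\,ds,\qquad
a_j=\zeta_j(x)\chi(\xi)e^{-i\vartheta_j},\qquad A_j=\Op(a_j).
\]
We have $|\partial^\alpha W_j|\lesssim r^{-3/2}t^{1-|\alpha|}=\ell t^{-1-|\alpha|}$. Hence, on the support of $a_j$,
\[
2\xi\cdot\nabla_x\vartheta_j=W-W(x_j),\qquad
|\partial_x^\alpha\partial_\xi^\beta\vartheta_j|\lesssim\ell t^{-|\alpha|},\qquad
|\partial_x^\alpha\partial_\xi^\beta a_j|\lesssim(\ell/t)^{|\alpha|}\ell^{|\beta|}.
\]
Let $\cP_j=-\Delta-1+W(x_j)$. The symbol of $\cP A_j-A_j\cP_j$ is exactly
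\[
-2i(\xi\cdot\nabla\zeta_j)\chi e^{-i\vartheta_j}-\Delta_xa_j=:t^{-1}e_j ,
\]
and $e_j\in\mathcal S$ because $\ell^2\le t$. Thus $F_j=A_j^*u$ satisfies
\[
\cP_jF_j=A_j^*\cP u-t^{-1}\Op(e_j)^*u .
\]
The operators $A_j^*$ and $\Op(e_j)^*$ see only the values of their argument on $B(x_j,t)$, and $A_jF_j$ is supported in that ball. By the symbolic calculus, $\sum_jA_jA_j^*-\chi^2(D)$ has its symbol in $(\ell^2/t)\mathcal S$. Together with \eqref{elliptic} this gives
\[
\|u\|_{q;\ell}\lesssim\Big(\sum_j\|F_j\|_{q;\ell}^q\Big)^{1/q}+\|\cP u\|_q .
\]
Apply Lemma~\ref{flat} to each $F_j$, with $r$ replaced by $t'=tr^{-\eps}$, where $0<\eps<\eta$. We obtain
\[
\|u\|_{q;\ell}\lesssim r^{\eps/2}\big(\|u\|_{q;\sqrt{t'}}+t\|\cP u\|_q+r^{-\eps}\|u\|_{q;\ell}\big).
\]
The last term can be absorbed, and \eqref{onestep} follows from \eqref{amalgam}.
\end{proof}

\subsection{Decomposition and rescaling}\label{rescale}

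Let $\delta>0$. The means vanish for $R\le1$, so we assume $h=R^{-2}<1$. A dilation conjugates $S_R^\delta(H)$ to $(-P)_+^\delta$, where $P=-h^2\Delta+|x|^2-1$. By Mehler's formula, for $0<|t|<\pi$ the operator $U(t)=e^{-itP/(2h)}$ has the kernel
\[
(2\pi ih\sin t)^{-n/2}e^{i\Phi(t,x,y)/h},\qquad
\Phi=\frac t2+\frac{(|x|^2+|y|^2)\cos t-2x\cdot y}{2\sin t}.
\]
Also, $U(\pi)$ is a unimodular multiple of the reflection $\cR f(x)=f(-x)$.

Cut off $(-s)_+^\delta$ smoothly to the left of the spectrum of $P$, and use Fourier inversion. This gives $(-P)_+^\delta=\int a(t)U(t)\,dt$, where $|a^{(k)}(t)|\lesssim h^\delta(h+|t|)^{-\delta-1-k}$. We insert a partition of unity formed by the $\pi\ZZ$-translates of a function in $C_c^\infty(-2,2)$. Summing over the translates, we get $\sum_{\iota=0,1}\cR^\iota\int a_\iota(t)U(t)\,dt$, where $a_\iota$ is supported in $(-2,2)$ and obeys the same bounds as $a$. A dyadic decomposition shows that each of these two integrals has the form
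\begin{equation}\label{dyadic}
\sum_{\tau=1,\frac12,\frac14,\dots}c_\tau T_\tau,\qquad
c_\tau=\min\Big\{\frac\tau h,\Big(\frac h\tau\Big)^\delta\Big\},\qquad
T_\tau=\frac1\tau\int\psi_\tau\Big(\frac t\tau\Big)U(t)\,dt .
\end{equation}
The functions $\psi_\tau$ are bounded in $C^\infty$ and supported in $1/2\le|t|\le2$.

Fix a small constant $c_0=c_0(n)$. Given $\tau$ and a number $v>0$, put
\[
\theta=c_0\min\{\tau,v\},\qquad N=\theta v^2/h .
\]
We shall always have $N\ge1$. With a further partition of unity we write
\begin{equation}\label{windows}
T_\tau=\frac\theta\tau\sum_{t_0}T_{\tau,t_0},\qquad
T_{\tau,t_0}=\int\psi(s)U(t_0+\theta s)\,ds .
\end{equation}
Here $t_0\in\theta\ZZ$, $\tau/3\le|t_0|\le5\tau/2$, and $\psi=\psi_{\tau,t_0}$ lies in a bounded subset of $C_c^\infty(-1,1)$. All estimates below are uniform on such subsets.

Let $x_0$ be a point for which $e=(1-|x_0|^2)/v^2$ lies in $[-1,1]$. We substitute
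\begin{equation}\label{subst}
t=t_0+\theta s,\qquad x=x_0+\theta vz,\qquad y=x_0\cos t_0-vw\sin t_0 ,
\end{equation}
and define
\[
\phi(s,z,w)=\frac{\Phi(t,x,y)-\Phi(t_0,x_0,y)}{\theta v^2},\qquad
E(z)=\frac{1-|x|^2}{v^2},\qquad\kappa(s)=\frac{\sin t_0}{\sin t}.
\]
Then $\phi(0,0,w)=0$ and
\begin{equation}\label{HJ}
2\partial_s\phi+|\nabla_z\phi|^2=E(z),\qquad
\nabla_z\phi=\kappa w+\theta z\cot t+\frac{\cos t-\cos t_0}{v\sin t}\,x_0 .
\end{equation}
Both $\theta/|\sin t|$ and $\theta|x_0|/v$ are $O(c_0)$. Therefore
\begin{equation}\label{close}
E=e+O(c_0),\qquad\kappa=1+O(c_0),\qquad\phi=z\cdot w+\tfrac s2(e-|w|^2)+O(c_0).
\end{equation}
Here each $O(c_0)$ is a polynomial of degree at most two in $(z,w)$ whose coefficients are $O_k(c_0)$ in $C^k([-200,200])$, for every $k$. We can also write
\begin{equation}\label{lens}
\phi=\phi(s,z,0)+Z(s,z)\cdot w-\tfrac12b(s)|w|^2 .
\end{equation}
By \eqref{close}, the map $(z,s)\mapsto(Z,b)$ is $C^1$-close to the identity for $|z|,|s|\le 10$.

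The rescaled operators are
\begin{align*}
\cU(s)f(z)&=\Big(\frac{N\kappa(s)}{2\pi}\Big)^{n/2}\int e^{iN\phi(s,z,w)}f(w)\,dw,\\
\cE f(x)=\cE_\psi f(x)&=N^{-d/2}\int\psi(s)\,\cU(s)f(x/N)\,ds .
\end{align*}
With $\tilde f(w)=e^{i\Phi(t_0,x_0,y)/h}f(y)$ and a unimodular constant $c$, we have
\begin{equation}\label{link}
T_{\tau,t_0}f(x_0+hx/v)=c\,N^{d/2}\big(|\sin t_0|/\theta\big)^{n/2}\,\cE_\psi\tilde f(x).
\end{equation}
The ball $|x|\le N$ corresponds to $B(x_0,\theta v)$. The operators $\cU(s)$ are unitary and satisfy $i\partial_s\cU=\frac N2(-N^{-2}\Delta_z-E)\cU$. Hence
\begin{equation}\label{equation}
\big(-\Delta-E(x/N)\big)\cE_\psi f=-2iN^{-1}\cE_{\psi'}f .
\end{equation}

\emph{From here to the end of Section 3 we assume that $1/4\le e\le1$.} We use the annuli
\[
\Omega_0=\{\tfrac14\le|w|\le2\},\qquad\Omega=\{\tfrac18\le|w|\le3\},\qquad\Omega'=\{\tfrac1{10}\le|w|\le4\}.
\]

\begin{lemma}\label{basic}
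Let $f$ be supported in $\Omega$ and let $r\ge1$.
\begin{itemize}
\item[(a)] If $|z|\le2$ and $a$ is supported in $[-1,1]\times\Omega'$, then
\[
N^{1/2}\Big|\iint e^{iN\phi(s,z,w)}a(s,w)f(w)\,dw\,ds\Big|\lesssim\sup_s\|a(s,\cdot)\|_{C^2}\|f\|_2 .
\]
In particular $|\cE f|\lesssim\|f\|_2$ on $B_{2N}$.
\item[(b)] If $B$ is a ball of radius $r$, then $\int_{B\cap B_{2N}}|\cE f|^2\lesssim r\|f\|_2^2$.
\item[(c)] Let $\chi$ be supported in $\Omega'$ with $|\partial^\alpha\chi|\le C_\alpha r^{|\alpha|/2}$. If $x,x'\in B_{2N}$ and $|x-x'|\ge r$, then the kernel of $\cE\chi\cE^*$ at $(x,x')$ is $O(|x-x'|^{-d/2})$.
\item[(d)] For every $\eps>0$, $\ \int_{B_{2N}}|\cE f|^{q_{n+1}}\lesssim N^{1/n+\eps}\int|f|^{q_{n+1}}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Psi=\phi(s,z,w)-\phi(s',z',w)$. If $|s-s'|\ge20|z-z'|$, then $|\nabla_w\Psi|\gtrsim|s-s'|$ on $\Omega'$ by \eqref{close}. In that case, for $\chi$ supported in $\Omega'$,
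\begin{equation}\label{ibp}
\Big|\int e^{iN\Psi}\chi\,dw\Big|\lesssim\|\chi\|_{C^M}\langle N(s-s')\rangle^{-M}.
\end{equation}
Part (a) follows from the Cauchy--Schwarz inequality in $w$ and \eqref{ibp} with $z=z'$ and $M=2$.

For (b), take $\chi=1$ on $\Omega$ and let $B'=N^{-1}(B\cap B_{2N})$. By unitarity and \eqref{ibp}, the operator $\one_{B'}\cU(s)\chi^2\cU(s')^*\one_{B'}$ has norm $O(\langle N(s-s')/r\rangle^{-2})$. Integrating in $s,s'$ and multiplying by the scaling factor $N^{n-d}=N$ gives (b).

In (c) put $L=|x-x'|$, $z=x/N$ and $z'=x'/N$. The kernel is $N$ times the integral of $e^{iN\Psi}\chi(w)$ against smooth cutoffs in $s$ and $s'$. Fix $s'$ and write $s=s'+\varsigma L/N$. By \eqref{ibp}, the region $|\varsigma|\ge20$ contributes $O(L^{1-M/2})$. For $|\varsigma|\le40$ we have, with all derivatives,
\[
N\Psi=L\big(\omega\cdot w+\tfrac\varsigma2(e-|w|^2)+O(c_0)\big),\qquad\omega=(x-x')/L .
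\]
The function in parentheses has two critical points in $(\varsigma,w)$, both uniformly nondegenerate. At distance $2^jL^{-1/2}$ from them, each integration by parts gains $2^{-j}$. The kernel is therefore $O(L\cdot L^{-(n+1)/2})=O(L^{-d/2})$.

Finally, by \eqref{lens} and Theorem~\ref{euclid}(b) with $m=n+1$, the $L^{q_{n+1}}$ norm of $\cU(s)f(z)$ over $|s|\le1$, $|z|\le2$ is $O(N^\eps\|f\|_{q_{n+1}})$. Since $n-dq_{n+1}/2=1/n$, H\"older's inequality in $s$ gives (d).
\end{proof}

\section{Estimates for the rescaled operators}

In this section $\rho=r^{-1/2}$. The first lemma is the central step of the paper. It says that, as far as the $L^{q_n}$ norm on a ball of radius $r$ is concerned, $\cE f$ behaves as though it were bounded by $r^{1/8-d/2}$.

\begin{lemma}\label{key}
Let $2\le\bar q<q_n$ and $\eps>0$. There is a constant $C$ with the following property. Suppose that $1\le r\le N^{4/5}$, that $B$ is a ball of radius $r$, and that $f$ is supported in $\Omega$ with $\|f\|_{\infty;\rho}\le1$. Then, with $\Lambda=r^{1/8-d/2}$,
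\[
\int_{B\cap B_N}|\cE_\psi f|^{q_n}\le Cr^\eps\Lambda^{q_n-\bar q}\sum_{0\le j\le C}\int_{CB\cap B_{2N}}|\cE_{\psi^{(j)}}f|^{\bar q}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(a), $|\cE_{\psi^{(j)}}f|\lesssim_j1$ on $B_{2N}$. So we may assume that $r$ is large, and then all the balls which occur below lie in $B_{2N}$. Fix $q\in(\bar q,q_n)$ close to $q_n$, and put $K=r^\eta$ with $\eta>0$ small.

\smallskip\noindent\textbf{Step 1: a conformal change of variables.}
Let $Nz_B$ be the centre of $B$. Put $k=E(z_B)^{1/2}$, $\mathbf b=\nabla E(z_B)/(4k^3)=O(c_0)$, and
\[
J(\zeta)=\frac1{k(1+2\mathbf b\cdot\zeta+|\mathbf b|^2|\zeta|^2)},\qquad
\Xi(\zeta)=z_B+J(\zeta)(\zeta+|\zeta|^2\mathbf b),\qquad|\zeta|\le1 .
\]
The map $\Xi$ is a M\"obius transformation with conformal factor $J$. Hence
\[
\Delta(J^{(n-2)/2}F\circ\Xi)=J^{(n+2)/2}(\Delta F)\circ\Xi .
\]
By the choice of $k$ and $\mathbf b$, the function $\tilde E=J^2E\circ\Xi$ satisfies $\tilde E(0)=1$ and $\nabla\tilde E(0)=0$. Define
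\begin{equation}\label{defu}
u(y)=\chi_0(y/r)\,J(y/N)^{(n-2)/2}\,\cE_\psi f\big(N\Xi(y/N)\big),
\end{equation}
and let $W(y)=\chi_0(y/(2r))(1-\tilde E(y/N))$. Since $r\le N^{4/5}$,
\[
|\partial^\alpha W|\lesssim N^{-2}r^{2-|\alpha|}\le r^{-1/2-|\alpha|}.
\]
So Lemma~\ref{square} applies to $\cP=-\Delta-1+W$. We use \eqref{equation}, and control the gradient term in the commutator with $\chi_0(y/r)$ by interior elliptic estimates on unit balls. This gives
\begin{equation}\label{defA}
\|\cE_\psi f\|_{L^q(B)}\lesssim\|u\|_q,\qquad
A:=\|u\|_q+r\|\cP u\|_q\lesssim\sum_{j=0,1}\|\cE_{\psi^{(j)}}f\|_{L^q(10B)} .
\end{equation}

Let $\nu=1-n(1-2/q)\in(0,1)$. In Steps 2 and 3 we prove that
\begin{equation}\label{carleson}
\int_X|u|^2\lessapprox K^{2n}\Lambda^2|X|+K^{-\nu}A^2|X|^{1-2/q}
\end{equation}
for every union $X\subset B_{4r}$ of cubes from the grid of side $\sqrt r$. We write $X^+$ for the $C\sqrt r$-neighbourhood of $X$, so that $|X^+|\lesssim|X|$.

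\smallskip\noindent\textbf{Step 2: lines which spend little time in $X$.}
Let $\varphi(y)=r^{-n/4}\chi_0(y/\sqrt{nr})$ and
\[
\cV u(y,\xi)=\int e^{-i\xi\cdot y'}\varphi(y-y')u(y')\,dy' .
\]
By Plancherel's theorem, $\int_X|u|^2\lesssim\int_X\int|\cV u|^2\,d\xi\,dy$. Since $\cV(-\Delta u)=(\xi+D_y)^2\cV u$, we have
\begin{equation}\label{transport}
\big(|\xi|^2-1+W(y)\big)\cV u-2i\xi\cdot\nabla_y\cV u=r^{-1}g,
\end{equation}
where $g=r\big(\cV\cP u+\Delta_y\cV u+W\cV u-\cV(Wu)\big)$. Plancherel's theorem and the bound $|\nabla W|\lesssim r^{-3/2}$ give
\[
\int\big(|\cV u|^2+r|\nabla_y\cV u|^2+|g|^2\big)\,d\xi\lesssim\Gamma(y):=r^{-n/2}\int_{B(y,C\sqrt r)}\big(|u|^2+|r\cP u|^2\big).
\]
The function $\Gamma$ is supported in $B_{4r}$, and $\|\Gamma\|_{q/2}\lesssim A^2$.

If $||\xi|-1|>K\rho$, then $||\xi|^2-1+W|\gtrsim K\rho\langle\xi\rangle$. By \eqref{transport}, these frequencies contribute $O(K^{-2}\int_X\Gamma)$. This is acceptable in \eqref{carleson}, by H\"older's inequality.

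Now suppose that $||\xi|-1|\le K\rho$. Put $\omega=\xi/|\xi|$ and
\[
\lambda(y,\omega)=r^{-1}\big|\{t\in\RR:y+t\omega\in X\}\big| .
\]
Multiplying \eqref{transport} by $\overline{\cV u}$ and taking imaginary parts gives $|\xi\cdot\nabla_y|\cV u|^2|\le r^{-1}|g\,\cV u|$. Since $\cV u$ has compact support in $y$,
\[
|\cV u(y,\xi)|^2\lesssim r^{-1}\int|g\,\cV u|(y+t\omega,\xi)\,dt .
\]
The function $\lambda(\cdot,\omega)$ is constant along lines of direction $\omega$. By Fubini's theorem, the pairs $(y,\xi)$ with $y\in X$ and $\lambda(y,\omega)<1/K$ therefore contribute at most
\[
C\int\Gamma(y)\min\Big\{\sup_\omega\lambda(y,\omega),\frac1K\Big\}\,dy .
\]
On $B_{4r}$, the supremum is dominated by the Nikodym maximal function of $\one_{X^+}$, for tubes of radius $\sqrt r$ and length $Cr$. So its $L^n(B_{4r})$ norm is $\lessapprox|X|^{1/n}$. As $(q/2)'>n$, the minimum has $L^{(q/2)'}(B_{4r})$ norm $\lessapprox K^{-\nu}|X|^{1-2/q}$. This contribution is also acceptable.

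\smallskip\noindent\textbf{Step 3: the remaining lines.}
Call $(y,\omega)\in X\times S^{n-1}$ \emph{heavy} if $\lambda(y,\omega)\ge1/K$. Let $\mathcal H$ be the set of $(y,\xi)$ such that $||\xi|-1|\le K\rho$ and $(y,\xi/|\xi|)$ is heavy. To finish the proof of \eqref{carleson} we must show that
\begin{equation}\label{heavy}
\iint_{\mathcal H}|\cV u|^2\lessapprox K^{2n}r^{1/4-d}|X| .
\end{equation}
Put $\tilde\phi(s,\zeta,w)=\phi(s,\Xi(\zeta),w)$. The map $w\mapsto\nabla_\zeta\tilde\phi$ is affine and uniformly invertible. Define $w(s,y,\omega)=O(1)$ by
\[
\nabla_\zeta\tilde\phi\big(s,y/N,w(s,y,\omega)\big)=\tilde E(y/N)^{1/2}\omega .
\]
Let $Y_0$ be the set of all $w(s,y,\omega)$ with $|s|\le1$ and $(y,\omega)$ heavy. Let $Y$ be its $C_0K\rho$-neighbourhood, where $C_0$ is a large constant. We claim that
\begin{equation}\label{shadow}
|Y|\lessapprox K^{2n}r^{1/4-n}|X| .
\end{equation}

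We first prolong the heavy lines in $\RR^n$. Put $L=Nr^{-1/4}\ge r$. Let $X_1$ be the $C\rho L$-neighbourhood of the union of the segments $\{y+t\omega:L\le t\le2L\}$ with $(y,\omega)$ heavy. Then
\begin{equation}\label{X1}
|X_1|\lessapprox(KL/r)^n|X| .
\end{equation}
Indeed, let $y_1\in X_1$ arise from $(y,\omega)$. The line through $y$ and $y_1$ makes an angle $O(\rho)$ with $\omega$. So the tube of radius $\sqrt r$ about this line meets $X^+$ in measure $\gtrsim K^{-1}r^{1+d/2}$. If $L\le r^{3/2}$, then \eqref{X1} follows from the Nikodym estimate for tubes of radius $\sqrt r$ and length $CL$. If $L>r^{3/2}$, then $y_1/|y_1|=\omega+O(\rho)$. In this case the Kakeya estimate for tubes of radius $\sqrt r$ and length $Cr$ confines $y_1/|y_1|$ to a set of measure $\lessapprox K^nr^{-n}|X|$. Since $|y_1|\lesssim L$, we again get \eqref{X1}.

Next we pass to $\RR^{n+1}$. Let $w=w(s_0,y,\omega)\in Y_0$, and solve
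\[
\dot z=\nabla_z\phi(s,z,w),\qquad z(s_0)=\Xi(y/N).
\]
By \eqref{HJ}, $\ddot z=\frac12\nabla E$, and the choice of $w$ gives $|\dot z|^2=E$. By the Maupertuis principle, $z(s)$ traces a geodesic of the metric $E\,dz^2$. Hence $\zeta(s)=\Xi^{-1}(z(s))$ traces a geodesic of $\tilde E\,d\zeta^2$, at a speed comparable to $1$. It starts at $y/N=O(r^{-1/4})$ in the direction $\omega$, and its Euclidean curvature is $O(|\nabla\tilde E|)=O(|\zeta|)$. Up to arc length $2r^{-1/4}=2L/N$, it therefore deviates from its tangent line by $O(r^{-3/4})=O(\rho L/N)$.

On the other hand, differentiating the first equation of \eqref{HJ} in $w$ shows that $\nabla_w\phi=Z-bw$ is constant along $(z(s),s)$. In the coordinates $(Z,b)$ this curve is thus a straight line of direction $(w,1)$. Consequently the set
\[
\big\{\big(Z(s,\Xi(\zeta)),b(s)\big):|s|\le2,\ N\zeta\in X_1\big\}
\]
contains a tube of direction $(w,1)$, length $cL/N$ and radius $c\rho L/N$, for each $w\in Y_0$. This set has measure $O(N^{-n}|X_1|)$. If $m$ is the cardinality of a maximal $\rho$-separated subset of $Y_0$, then the Kakeya estimate in $\RR^{n+1}$ yields
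\[
m\rho^n(L/N)^{n+1}\lessapprox N^{-n}|X_1| .
\]
Since $|Y|\lesssim m(K\rho)^n$ and $N/L=r^{1/4}$, this and \eqref{X1} prove \eqref{shadow}.

Let $u_1$ and $u_2$ be given by \eqref{defu} with $f$ replaced by $f\one_Y$ and $f\one_{Y^c}$. The set $Y$ is a union of balls of radius at least $\rho$, so $\|f\one_Y\|_2^2\lesssim|Y|$. By Lemma~\ref{basic}(b) and \eqref{shadow},
\[
\iint|\cV u_1|^2\lesssim\|u_1\|_2^2\lesssim r|Y|\lessapprox K^{2n}r^{1/4-d}|X| .
\]
For $(y,\xi)\in\mathcal H$ we have
\[
\cV u_2(y,\xi)=cN^{1/2}\iint e^{iN\tilde\phi(s,y/N,w)}a(s,w)(f\one_{Y^c})(w)\,dw\,ds,
\]
where $a(s,w)$ is $\psi(s)\kappa(s)^{n/2}\chi(s,w)$ times
\[
\int e^{iN(\tilde\phi(s,y'/N,w)-\tilde\phi(s,y/N,w))-i\xi\cdot y'}\varphi(y-y')\chi_0(y'/r)J(y'/N)^{(n-2)/2}\,dy' .
\]
Here we have inserted a cutoff $\chi(s,\cdot)$ which is smooth at scale $\rho$ and equals $1$ on $\Omega\setminus Y$. It is supported in the part of $\Omega'$ where $|w-w(s,y,\omega)|\ge C_0K\rho/2$. On that set the $y'$-gradient of the phase is $\gtrsim K\rho$, if $C_0$ is large. The $y'$-derivatives of order $j\ge2$ are $O(N^{1-j})=O(\rho^j)$. So each integration by parts in $y'$ gains $K^{-1}=r^{-\eta}$, and $\|a(s,\cdot)\|_{C^2}\lesssim r^{-M}$. Lemma~\ref{basic}(a) now gives $|\cV u_2|\lesssim r^{-M}$ on $\mathcal H$. Since $|\mathcal H|\lesssim|X|$, we obtain \eqref{heavy}.

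\smallskip\noindent\textbf{Step 4: conclusion.}
Let $X_\mu$ be the union of the $\sqrt r$-cubes on which the average of $|u|^2$ exceeds $\mu$. If $\mu\ge K^{2n+1}\Lambda^2$, the first term on the right of \eqref{carleson} can be absorbed, and we find $\mu^{q/2}|X_\mu|\lessapprox K^{-\nu q/2}A^q$. As $|u|\lesssim1$, only $O(\log r)$ such dyadic levels occur. Hence
\[
\|u\|_{q;\sqrt r}^q\lessapprox(K^{2n+1}\Lambda^2)^{(q-\bar q)/2}\|u\|_{\bar q}^{\bar q}+K^{-\nu q/2}A^q .
\]
Apply Lemma~\ref{square} with $\nu\eta/(4n)$ in place of $\eta$, and then \eqref{defA}. For some $c=c(q,\eta)>0$ we get
\[
\int_B|\cE_\psi f|^q\lesssim r^{C\eta}\Lambda^{q-\bar q}\int_{10B}|\cE_\psi f|^{\bar q}+r^{-c}\sum_{j=0,1}\int_{10B}|\cE_{\psi^{(j)}}f|^q ,
\]
where $C$ depends only on $n$. Cover $10B$ by balls of radius $r$, apply the same inequality to the last sum, and repeat. After $O(1/c)$ steps the coefficient of the remainder is less than $\Lambda^{q-\bar q}$, and we estimate the remainder by $|\cE f|^q\lesssim|\cE f|^{\bar q}$. Finally $|\cE f|^{q_n}\lesssim|\cE f|^q$. The lemma follows on taking $q_n-q$ and $\eta$ small.
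\end{proof}

\begin{coro}\label{local}
Let $f$ be supported in $\Omega$. If $Q$ is a cube of side $r\in[1,N^{4/5}]$, then
\begin{equation}\label{loc}
\|\cE f\|_{L^{q_n}(Q\cap B_N)}\lessapprox r^{1/(8n)}\|f\|_{q_n;\rho}.
\end{equation}
If $|f|\le1$, then for every $\eps>0$,
\begin{equation}\label{glob}
\int_{B_N}|\cE f|^{q_n}\lesssim N^{1/(5d)+\eps}\|f\|_2^2 .
\end{equation}
\end{coro}

\begin{proof}
Lemma~\ref{key} with $\bar q=2$ and Lemma~\ref{basic}(b) give
\[
\int_{Q\cap B_N}|\cE f|^{q_n}\lessapprox r^{1/(4d)}\|f\|_{\infty;\rho}^{q_n-2}\|f\|_2^2 .
\]
Normalize $\|f\|_{q_n;\rho}=1$. Sort the $\rho$-cubes by the dyadic size of the average of $|f|^2$, putting all sizes below $1$ into one class. There are $O(\log 2r)$ classes, and $4dq_n=8n$. This proves \eqref{loc}.

For \eqref{glob}, take $\bar q=q_{n+1}$ and $r=N^{4/5}$ in Lemma~\ref{key}, sum over $B$, and use Lemma~\ref{basic}(d). Since $q_n-q_{n+1}=2/(nd)$, the resulting factor is $\Lambda^{2/(nd)}N^{1/n}=N^{1/(5d)}$, up to $N^\eps$.
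\end{proof}

We now remove the loss by the method of \cite{B}. The second assertion below will let us add different scales in Section 4.

\begin{proposition}\label{split}
Let $q_*<q<\infty$. Let $f$ be supported in $\Omega_0$ with $|f|\le1$, and let $X\subset B_N$ be a measurable set on which $|\cE f|>\alpha$. Then
\begin{equation}\label{level}
|X|\lesssim\alpha^{-q}\|f\|_2^2 .
\end{equation}
Moreover, put $g=\one_X\cE f/|\cE f|$ and $G=\cE^*g$. If $N\ge C_1\alpha^{-5}$, with $C_1$ a suitable constant, there is $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ such that
\begin{equation}\label{cutoff}
\Re\langle f,\chi G\rangle\ge\tfrac12\alpha|X|,\qquad
\|\chi G\|_2^2\lesssim\alpha^{2-q}|X|,\qquad\|\widehat\chi\|_1\lesssim\alpha^{-4}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\alpha\lesssim1$. Let $r=C_2\alpha^{-4/d}$, where $C_2$ is a large constant. If $r>N^{4/5}$, then $N^{1/(5d)}\le r^{1/(4d)}\lesssim\alpha^{-1/d^2}$, and \eqref{level} follows from \eqref{glob}. So assume that $r\le N^{4/5}$. This holds in particular if $N\ge C_1\alpha^{-5}$.

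Choose bump functions $\chi_j\ge0$ adapted to $\rho$-cubes and supported in $\Omega$, with $\sum\chi_j\le1$ everywhere and $\sum\chi_j=1$ on $\Omega_0$. For the cubes $Q$ of a grid of side $r$, put $G_Q=\cE^*(g\one_Q)$. Then
\[
\int\chi_j|G|^2\le3^n\rho^na_j^2+b_j^2,
\]
where
\[
a_j^2=\rho^{-n}\sum_Q\int\chi_j|G_Q|^2,\qquad
b_j^2=\Big|\sum_{\operatorname{dist}(Q,Q')\ge r}\langle\chi_jG_Q,G_{Q'}\rangle\Big| .
\]
The last sum is real. Lemma~\ref{basic}(c), applied to $\sum\pm\chi_j$ with suitable signs, gives
\[
\sum_jb_j^2\lesssim r^{-d/2}|X|^2=C_2^{-d/2}\alpha^2|X|^2 .
\]
Let $p=q_n'<2$. By the dual form of \eqref{loc}, for every $\eps>0$,
\[
\sum_j\rho^na_j^p\lesssim\sum_Q\|\one_\Omega G_Q\|_{p;\rho}^p\le I|X|,\qquad I=C_\eps r^{p/(8n)+\eps}.
\]

Put $\Theta=C_3\alpha^{1-q}$ and $\chi=\sum_{a_j\le\Theta}\chi_j$. Then $\|\widehat\chi\|_1\lesssim\rho^{-n}\lesssim\alpha^{-4}$. With implied constants independent of $C_2$ and $C_3$,
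\begin{align*}
\int_{\Omega_0}(1-\chi)|G|&\lesssim\sum_{a_j>\Theta}(\rho^na_j+\rho^{n/2}b_j)\lesssim\Theta^{1-p}I|X|+C_2^{-d/4}\alpha|X|,\\
\|\chi G\|_2^2&\lesssim\Theta^{2-p}I|X|+C_2^{-d/2}\alpha^2|X|^2 .
\end{align*}
We have $(I/\alpha)^{1/(p-1)}\lesssim_{C_2,\eps}\alpha^{1-q_*-O(\eps)}$. As $q>q_*$, we can make $\Theta^{1-p}I$ a small multiple of $\alpha$ by taking $\eps$ small and then $C_3$ large. Since $\langle f,G\rangle\ge\alpha|X|$, the first inequality in \eqref{cutoff} follows. The Cauchy--Schwarz inequality then yields
\[
\alpha^2|X|^2\lesssim\|f\|_2^2\big(\Theta\alpha|X|+C_2^{-d/2}\alpha^2|X|^2\big).
\]
Because $\|f\|_2^2\le|\Omega_0|$, the last term is absorbed when $C_2$ is large. This proves \eqref{level}. Inserting \eqref{level} in the bound for $\|\chi G\|_2^2$ completes the proof of \eqref{cutoff}.
\end{proof}

\begin{coro}\label{model}
For $q_{n+1}<q\le\infty$ there is a number $\beta(q)$ such that
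\[
\|\cE f\|_{L^q(B_N)}\lesssim N^{\beta(q)-\delta(q)}\|f\|_q
\]
for all $f$ supported in $\Omega_0$. We may take $\beta(q)=\delta(q)$ if $q>q_*$, and $\beta(q)<\gamma(q)$ if $q<q_c$.
\end{coro}

\begin{proof}
For $q>q_*$, use \eqref{level}, Lemma~\ref{basic}(a) and the Marcinkiewicz theorem. For $q\le q_*$, interpolate between an exponent $\tilde q\in(q_*,q_c)$ and Lemma~\ref{basic}(d), which is the stated bound at $q_{n+1}$ with $\beta=\eps$. The result satisfies $\beta(q)<\gamma(q)$ for small $\eps$, because $\delta(\tilde q)<\gamma(\tilde q)$, $\gamma(q_{n+1})=0$, and $\gamma$ is affine in $1/q$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{full}}

We return to the operators $T_\tau$ of \eqref{dyadic}. From now on $v$ is a power of two. Let $v_\tau$ be the least such $v$ for which $N=c_0\min\{\tau,v\}v^2/h\ge1$. Then $v_\tau\ge h^{1/3}$, and $N\le8$ when $v=v_\tau$. For each $\tau$ we divide $\RR^n$ into the zones
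\[
A^0=\{|1-|x|^2|\le v_\tau^2\},\qquad A_v^\pm=\{v^2/4<\pm(1-|x|^2)\le v^2\}\quad(v>v_\tau).
\]
To $A^0$ we attach the value $v=v_\tau$. The zone $A_v^+$ is empty unless $v\le1$.

\begin{lemma}\label{zones}
Let $q_{n+1}<q\le\infty$, and let $A$ be one of the zones. Then
\[
\|\one_AT_\tau\|_{q\to q}\lesssim N^\beta\max\{1,\tau/v\}^{3\gamma(q)},
\]
where $\beta=\beta(q)$ if $A=A_v^+$, and $\beta=-1$ otherwise.
\end{lemma}

\begin{proof}
Rescale about a point $x_0\in A$ as in Section~\ref{rescale}. For $|z|\le1$ we have $2\partial_s\phi=e-|w|^2+O(c_0\langle w\rangle^2)$, and the higher $s$-derivatives are $O(\langle w\rangle^2)$. Integration by parts in $s$ shows that the kernel of $\cE$ satisfies
\begin{equation}\label{tail}
|\cE(x,w)|\lesssim N^{-M}\langle w\rangle^{-M},\qquad|x|\le N .
\end{equation}
This holds for $w\notin\Omega_0$ if $A=A_v^+$, and for all $w$ if $A=A_v^-$. It also holds for all $w$ if $A=A^0$, since then $N\le8$. With Corollary~\ref{model} we obtain, in all cases,
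\begin{equation}\label{weighted}
\|\cE f\|_{L^q(B_N)}\lesssim N^{\beta-\delta(q)}\|\langle w\rangle^{-M}f\|_q .
\end{equation}
Integration by parts in $w$ shows that $\cE(1-N^{-2}\Delta)^n$ is a finite sum of operators of the same form as $\cE$, multiplied by monomials in $x/N$ and $w$. So \eqref{weighted} remains true with $(1-N^{-2}\Delta)^{-n}f$ in place of $f$ on the right.

Let $\{x_j\}$ be a maximal $\theta v$-separated subset of $A$. Fix $t_0$, and put
\[
F(y)=e^{i|y|^2\cot t_0/(2h)}f(y),\qquad
\Pi_j=\Big\langle\frac{h(\sin t_0)D-x_j}{\theta v}\Big\rangle^{-2n}.
\]
Let $m_{t_0}(y)=\langle(|y|-|\cos t_0|)/(\tau v)\rangle^{-2}$ if $v\le\tau$, and $m_{t_0}=1$ otherwise. Since $||x_j|-1|\le v^2$, we have $\langle w\rangle^{-2}\lesssim m_{t_0}(y)$ in \eqref{subst}. Returning to the original variables by \eqref{link}, we find
\[
\|T_{\tau,t_0}f\|_{L^q(B(x_j,\theta v))}\lesssim N^\beta(\tau/\theta)^{n/2-n/q}\|m_{t_0}\Pi_jF\|_q .
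\]

The kernels of the $\Pi_j$ are modulations of one bounded, exponentially decreasing kernel at the scale $\ell=v|\sin t_0|/N\lesssim\tau v$. The modulating frequencies are $1/\ell$-separated. Bessel's inequality on cubes of side $\ell$ gives $\sum_j|\Pi_jF|^2\lesssim k*|F|^2$, where $k(y)=\ell^{-n}e^{-c|y|/\ell}$. Since $q\ge2$ and $k*m_{t_0}^q\lesssim m_{t_0}^q$, we can sum over $j$ to get
\[
\|T_{\tau,t_0}f\|_{L^q(A)}\lesssim N^\beta(\tau/\theta)^{n/2-n/q}\|m_{t_0}f\|_q .
\]
For $q=\infty$ this step is immediate.

Finally, $\sum_{t_0}m_{t_0}\lesssim1$. Indeed, if $v\le\tau$, the numbers $\cos t_0$ with $t_0>0$ are $c\tau v$-separated, and if $v>\tau$ there are only $O(1)$ values of $t_0$. H\"older's inequality in \eqref{windows} now gives the bound $N^\beta(\tau/\theta)^{n/2-(n+1)/q}$. The last exponent equals $3\gamma(q)$.
\end{proof}

At $q=q_c$, all the zones $A_v^+$ with $v\lesssim\tau$ have the same bound in Lemma~\ref{zones}. The next lemma adds them without a logarithmic loss.

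\begin{lemma}\label{corner}
Let $A$ be the union of the zones $A_v^+$ with $v_\tau<v<\tau/c_0$. Then
\[
\|\one_AT_\tau\|_{q_c\to q_c}\lesssim(\tau^3/h)^{\gamma(q_c)} .
\]
\end{lemma}

\begin{proof}
Here $N\sim v^3/h$. Put $\mathcal M_q(v)=N^{\delta(q)}(\tau/v)^{3\gamma(q)}$, so that $\mathcal M_{q_c}(v)\sim(\tau^3/h)^{\gamma(q_c)}$. By Lemma~\ref{zones} we may discard $v=1$, and then $|x|\sim1$ on $A$. Fix $\tilde q\in(q_*,q_c)$.

Let $\mathcal A_s=\exp(s^2\Delta_{S^{n-1}})$ act in the angular variable. It is a contraction on every $L^q(\RR^n)$, and it commutes with $T_\tau$. With $j_v=\lfloor\log_2N\rfloor$, define
\[
D_{v,j}=\mathcal A_{2^jh/v}-\mathcal A_{2^{j+1}h/v}\quad(j<j_v),\qquad D_{v,j_v}=\mathcal A_{2^{j_v}h/v},
\]
and $D_{v,j}=0$ for $j>j_v$. Then $\sum_{j\in\ZZ}D_{v,j}$ is the identity. For fixed $j$, the equality $j=j_v$ holds for $O(1)$ values of $v$. So the spectral theorem gives $\sum_v\|D_{v,j}f\|_2^2\lesssim\|f\|_2^2$. By interpolation with $L^\infty$, the same holds with $\tilde q$ in place of $2$. Lemma~\ref{zones} now yields
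\begin{equation}\label{c1}
\sum_v\mathcal M_{\tilde q}(v)^{-\tilde q}\|D_{v,j}T_\tau f\|_{L^{\tilde q}(A_v^+)}^{\tilde q}\lesssim\|f\|_{\tilde q}^{\tilde q}.
\end{equation}
We claim that, for some $c>0$,
\begin{equation}\label{c2}
\|D_{v,j}T_\tau f\|_{L^\infty(A_v^+)}\lesssim2^{-c|j|}\mathcal M_\infty(v)\|f\|_\infty .
\end{equation}
Since $\log\mathcal M_q(v)$ is affine in $1/q$, interpolation then gives \eqref{c1} at $q_c$ with an additional factor $2^{-c'|j|}$. Summing over $j$ proves the lemma.

To prove \eqref{c2}, let $\|f\|_\infty\le1$, $x_0\in A_v^+$ and $u(x)=T_\tau f(x_0+hx/v)$. By \eqref{HJ}, the components of $\nabla\cE$ are again finite sums of operators of the form $\cE$, multiplied by monomials. So \eqref{windows}, \eqref{link} and \eqref{weighted} show that $u$ and $\nabla u$ have norm $O(\mathcal M_\infty(v))$ in both $L^\infty(B_N)$ and $L^{\tilde q}(B_N)$.

The $L^\infty$ bound for $\nabla u$ gives \eqref{c2} for $j<0$. Let $0\le j\le j_v$. By the $L^{\tilde q}$ bounds and the trace inequality, the average of $|T_\tau f|$ over any cap of radius $2^jh/v$ on the sphere $|x|=|x_0|$ is $O(2^{-jd/\tilde q}\mathcal M_\infty(v))$. The Gaussian upper bound for the heat kernel on the sphere then gives \eqref{c2} for these $j$.
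\end{proof}

It remains to add the short time scales.

\begin{lemma}\label{multi}
Fix $v\le1$, and let $\tau$ run over the values with $\tau\le c_0v$ and $v>v_\tau$. Put $N_\tau=c_0\tau v^2/h$. If $1<p<q_*'$, then, uniformly in $v$ and $h$,
\[
\Big\|\sum_\tau N_\tau^{-\delta(p)}T_\tau^*(\one_{A_v^+}f)\Big\|_{L^{p,\infty}}\lesssim\|f\|_p .
\]
\end{lemma}

\begin{proof}
\textbf{Reduction to a level set estimate.}
Give $A_v^+\times\{\tau\}$ the measure $N_\tau^n\,dx$, and let $\mathcal Tf(x,\tau)=N_\tau^{-d/2}T_\tau f(x)$. We shall prove that, for $|f|\le1$ and every $q\in(q_*,\infty)$,
\begin{equation}\label{goal}
\sum_\tau N_\tau^n\big|\{x\in A_v^+:|\mathcal Tf(x,\tau)|>2\alpha\}\big|\lesssim\alpha^{-q}\|f\|_2^2 .
\end{equation}
By real interpolation $\mathcal T$ is then bounded from $L^{p',1}$ to $L^{p',1}$. Hence its adjoint
\[
\mathcal T^*F=\sum_\tau N_\tau^{n-d/2}T_\tau^*F(\cdot,\tau)
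\]
is bounded from $L^{p,\infty}$ to $L^{p,\infty}$. As in \cite{HNS}, take $F(x,\tau)=N_\tau^{-n/p}f(x)$. Summing a geometric series shows that $\|F\|_{L^{p,\infty}}\lesssim\|f\|_p$. Since $n-d/2-n/p=-\delta(p)$, the lemma follows.

In proving \eqref{goal} we may assume that $\alpha\lesssim1$. We may also lose a factor $\log(2+1/\alpha)$, since the range of $q$ is open. The sum \eqref{windows} now has $O(1)$ terms, so we may assume that it has a single term. Splitting the scales into three classes, we may assume that distinct scales differ by a factor of at least $8$.

\smallskip\noindent\textbf{A kernel estimate.}
We claim that for $\tau'\ge8\tau$, $x\in\RR^n$ and $x'\in A_v^+$,
\begin{equation}\label{cross}
|T_\tau\chi T_{\tau'}^*(x,x')|\lesssim\|\widehat\chi\|_1\,(\tau'v)^{-n}N_{\tau'}^{d/2}.
\end{equation}
The operator $U(t)e^{i\xi\cdot x}U(-t)$ is a translation composed with a modulation. So $U(t)\chi U(-t)$ has norm $O(\|\widehat\chi\|_1)$ on $L^\infty$. It therefore suffices to bound the kernel of $U(t_1)T_{\tau'}^*$ for $|t_1|\le2\tau$. This kernel is $(h\tau')^{-n/2}$ times a smooth average of $e^{i\Phi(t,x,x')/h}$ over $\tau'/4\le|t|\le3\tau'$. With $\xi=(x-x'\cos t)/\sin t$ we have
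\[
2\partial_t\Phi=1-|x'|^2-|\xi|^2,\qquad\partial_t^2\Phi=|\xi|^2\cot t-\xi\cdot x' .
\]
If $|\xi|\le v/4$, then $\partial_t\Phi\gtrsim v^2$. If $|\xi|\ge v/4$, then $|\partial_t^2\Phi|\gtrsim v^2/\tau'$, because $\tau'\le c_0v$. These two conditions and the sign of $\partial_t^2\Phi$ are determined by trigonometric polynomials of bounded degree, so they cut the range of $t$ into $O(1)$ intervals. By van der Corput's lemma the average is $O(N_{\tau'}^{-1/2})$. Since $(h\tau')^{-n/2}\sim(\tau'v)^{-n}N_{\tau'}^{n/2}$, this proves \eqref{cross}.

\smallskip\noindent\textbf{Proof of \eqref{goal}.}
For each $\tau$, partition $A_v^+$ into sets $B\subset B(x_B,\theta v)$, where the points $x_B\in A_v^+$ are $\theta v$-separated. Rescale about $x_B$, and absorb a bounded constant into $\psi$. Then \eqref{link} reads
\[
\mathcal Tf(x_B+hx/v,\tau)=\cE_B\tilde f_B(x).
\]
By \eqref{tail}, the part of $\tilde f_B$ outside $\Omega_0$ contributes a function whose $q$th power is at most $CN_\tau^{-M}\int\langle w\rangle^{-M}|\tilde f_B|^2\,dw$. Summing over $B$ and $\tau$ and using Chebyshev's inequality, we see that this part is acceptable.

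Let $X_B$ be the subset of the rescaled copy of $B$ on which $|\cE_B(\one_{\Omega_0}\tilde f_B)|>\alpha$. Let $V_\tau=(v|\sin t_0|)^n$ be the Jacobian of $w\mapsto y$. Since $V_\tau\sim(\tau v)^n\sim N_\tau^n(h/v)^n$, we have to estimate
\[
\Sigma=\sum_\tau\sum_BV_\tau|X_B| .
\]
By \eqref{level}, each single $\tau$ contributes $O(\alpha^{-q}\|f\|_2^2)$. At the cost of a logarithm we may therefore keep only those $\tau$ for which $N_\tau\ge C\alpha^{-2q-16}$, with $C$ large.

For these scales Proposition~\ref{split} supplies functions $g_B$, $G_B$ and $\chi_B$. We regard $\chi_B$ as a function of $y$, and put $F_B(y)=e^{-i\Phi(t_0,x_B,y)/h}G_B(w)$. Taking adjoints in \eqref{link} gives
\[
F_B=V_\tau N_\tau^{-d/2}T_\tau^*\mu_B,\qquad\text{where}\quad\mu_B(x_B+hx/v)=(v/h)^ng_B(x).
\]
Thus $\mu_B$ is supported in $A_v^+$ and $\|\mu_B\|_1=|X_B|$. Put $F=\sum_{\tau,B}\chi_BF_B$. By \eqref{cutoff},
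\begin{equation}\label{pair}
\tfrac12\alpha\Sigma\le\|f\|_2\|F\|_2 .
\end{equation}

For fixed $\tau$, the $\chi_B$ are supported in boundedly overlapping balls of radius $O(\tau v)$. So pairs of terms of equal scale contribute $O(\alpha^{2-q}\Sigma)$ to $\|F\|_2^2$, again by \eqref{cutoff}. If $B$ and $B'$ have scales $\tau<\tau'$, then \eqref{cross} with $\chi=\chi_B\chi_{B'}$ gives
\[
|\langle\chi_BF_B,\chi_{B'}F_{B'}\rangle|\lesssim\alpha^{-8}V_\tau N_\tau^{-d/2}|X_B|\,|X_{B'}| .
\]
Given $B'$ and $\tau$, at most $O(V_{\tau'}/V_\tau)$ of these inner products are nonzero. Also $|X_B|\lesssim\alpha^{-q}$ by \eqref{level}. Hence pairs of unequal scale contribute at most
\[
C\alpha^{-8-q}\Big(\sum_\tau N_\tau^{-d/2}\Big)\Sigma\lesssim\Sigma .
\]
We conclude that $\|F\|_2^2\lesssim\alpha^{2-q}\Sigma$. As $\Sigma$ is finite, \eqref{pair} gives $\Sigma\lesssim\alpha^{-q}\|f\|_2^2$. This proves \eqref{goal}.
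\end{proof}

\begin{proof}[Proof of Theorem~\ref{full}]
The conditions in (ii) are necessary by \eqref{nec}. A uniform weak type $(p,p)$ bound, interpolated with the $L^2$ bound, gives uniform bounds on $L^{p_1}$ for $p<p_1<2$. Applying \eqref{nec} and letting $p_1\to p$, we see that the conditions in (i) are necessary.

We turn to sufficiency. By duality we may take $p<2$, and we put $q=p'$. Suppose first that $q>q_{n+1}$, and write $\gamma=\gamma(q)>0$ and $\delta_*=\max\{\delta(q),\gamma\}$. Let $\delta\ge\delta_*$, so that $c_\tau\le(h/\tau)^{\delta_*}$. Since the means are self-adjoint, it suffices to estimate the operator \eqref{dyadic} on $L^q$, or its adjoint on $L^p$. We split it into three parts.

\smallskip\noindent\textbf{The zones $A^0$ and $A_v^-$.}
By Lemma~\ref{zones} and the inequality $v_\tau\ge h^{1/3}$, their total contribution to the $L^q$ operator norm is at most
\[
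C\sum_\tau c_\tau\big(1+(\tau^3/h)^\gamma\big)\lesssim\sum_\tau(c_\tau+\tau^{2\gamma})\lesssim1 .
\]

\noindent\textbf{The zones $A_v^+$ with $\tau>c_0v$.}
Here $N\sim v^3/h$, and Lemma~\ref{zones} gives
\[
c_\tau\|\one_{A_v^+}T_\tau\|_{q\to q}\lesssim\tau^{2\delta_*}N^{\beta(q)-\delta_*}(v/\tau)^{3(\delta_*-\gamma)} .
\]
If $q<q_c$, then $\beta(q)<\delta_*=\gamma$. If $q>q_c$, then $\beta(q)=\delta_*>\gamma$. In both cases the sum over $v$ is $O(\tau^{2\delta_*})$. If $q=q_c$, Lemma~\ref{corner} gives the same bound for the union of these zones. The sum over $\tau$ converges, so this part is also bounded on $L^q$.

\smallskip\noindent\textbf{The zones $A_v^+$ with $\tau\le c_0v$.}
Here $\tau\ge h$ and $c_\tau=(c_0v^2)^\delta N_\tau^{-\delta}$. Thus
\begin{equation}\label{short}
c_\tau\|\one_{A_v^+}T_\tau\|_{q\to q}\lesssim v^{2\delta}N_\tau^{\beta(q)-\delta}.
\end{equation}
Under the conditions of (ii) we have $\delta>\beta(q)$, and \eqref{short} can be summed over $\tau$ and $v\le1$. This proves (ii) for $q>q_{n+1}$. If $2<q\le q_{n+1}$ and $\delta>0$, interpolate between $L^2$ and an exponent $\tilde q\in(q_{n+1},q_c)$ with $\gamma(\tilde q)<\delta$. This completes the proof of (ii).

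The only case of (i) not covered by (ii) is $\delta=\delta(p)$ with $1\le p\le q_c'$. For $p=1$ it is contained in \cite[Theorem 1.1]{CLWY}. For $p>1$, the adjoints of the first two parts are bounded on $L^p$. The adjoint of the third part is
\[
\sum_{v\le1}(c_0v^2)^{\delta(p)}\sum_\tau N_\tau^{-\delta(p)}T_\tau^*\one_{A_v^+}.
\]
Since $q_c'<q_*'$, Lemma~\ref{multi} applies to each inner sum. The space $L^{p,\infty}$ is normable and $\delta(p)>0$, so the sum over $v$ converges. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{full}(i), the inequality holds if and only if $\delta(p)>0$ and $\delta(p)\ge\gamma(p)$. This is the condition $p\le q_c'=(4n-2)/(2n+1)$.
\end{proof}

\section{Extensions}

The estimates of Section 4 also bound the individual spectral projections on $L^p$, with no loss of $k^\eps$.

\begin{theorem}
If $n\ge2$, $1\le p\le\infty$ and $|1/p-1/2|>1/(2n+2)$, then
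\[
\|P_k\|_{p\to p}\le C(1+k)^{\max\{\delta(p),\gamma(p)\}},\qquad k\ge0 .
\]
\end{theorem}

\begin{proof}
By duality we may work on $L^q$ with $q>q_{n+1}$. Take $R^2=2k+n$. Then $U(t)$ has period $2\pi$, and $P_k$ corresponds to the mean of $U(t)$ over a period. As in Section~\ref{rescale}, $h^{\delta_*}P_k$ is a sum of two operators of the form $\cR^\iota\sum_\tau h^{\delta_*}\tau\,T_\tau$. Let $c_\tau$ be defined with $\delta=\delta_*$. Then $h^{\delta_*}\tau\le c_\tau$ for all $\tau$, and $h^{\delta_*}\tau\le\tau c_\tau$ for $\tau\ge h$. The first two parts in the proof of Theorem~\ref{full} are bounded as before. In the third part, the additional factor $\tau$ makes \eqref{short} summable, because $\beta(q)\le\delta_*$.
\end{proof}

Finite linear combinations of Hermite functions are dense in $L^p$ for $p<\infty$, and their means converge in $L^p$. Theorem~\ref{full} and the uniform boundedness principle therefore settle the question of convergence in norm.

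\begin{coro}
Let $n\ge2$, $1\le p<\infty$ and $p\ne2$. Then $S_R^\delta(H)f\to f$ in $L^p$ as $R\to\infty$, for every $f\in L^p$, if and only if $\delta>\max\{\delta(p),0\}$ and $\delta\ge\gamma(p)$. If $1\le p\le(4n-2)/(2n+1)$ and $f\in L^p$, then $S_R^{\delta(p)}(H)f\to f$ in $L^{p,\infty}$, and hence in measure.
\end{coro}

For $p\le2n/(n+2)$, the weak-type bound in \cite{CLWY} is also proved for a class of potentials comparable to $|x|^2$. Our argument uses the quadratic form of the potential, notably in \eqref{lens}, and we make no claim about that larger class.

\end{document}
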